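# A COUNTING PROOF OF THE ORMES–RADIN–SADUN THEOREM ON SUBSTITUTION TILING SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ormes, Radin and Sadun showed that the topology of a substitution tiling space determines the number field generated by its area stretching factor and, when that factor is an integer, its prime divisors. We give a short proof by counting tiles. It treats tilings with finitely and infinitely many tile orientations together, and it needs only point-set topology and the Perron–Frobenius theorem.

Subject Classification: 37B52, 52C23, 52C20

## 1. Introduction.

A substitution tiling is built by stretching and subdividing tiles. Our subject is the arithmetic trace that the stretching leaves on the topology of the space of such tilings.

The earliest results in this direction are one-dimensional. Parry and Sullivan [PaS] studied equivalences of flows by comparing cross sections. Barge and Diamond [BaD] found a relation between the transition matrices of certain maps whose inverse limits are homeomorphic. Barge, Jacklitch and Vago [BJV] obtained such relations for tilings of the line, by nesting flow boxes of one space inside those of the other. On the algebraic side, Bratteli, Jørgensen, Kim and Roush [BJKR] showed that the Perron eigenvalues of matrices so related generate the same field and have the same prime factors in it.

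For the plane there is the following theorem of Ormes, Radin and Sadun [ORS]. Its terms are defined in section 2.

**Theorem 1.** *Let $X$ and $Y$ be substitution tiling systems with area stretching factors $\lambda$ and $\lambda'$. Assume one of the following:*

*i) both relative orientation groups are finite, and the fixed-orientation spaces $X_x$ and $Y_y$ are homeomorphic;*

*ii) the all-orientation spaces $X_\phi$ and $Y_\phi$ are homeomorphic.*

*Then:*

*(1) if $\lambda$ is an integer, $\lambda'$ is an integer with the same prime factors, and $\mathbb Z[1/\lambda]=\mathbb Z[1/\lambda']$;*

*(2) otherwise both numbers are irrational, and $\mathbb Q[\lambda]=\mathbb Q[\lambda']$.*

(For instance, it separates the pinwheel, with $\lambda=5$, from the $(2,3)$-pinwheel, with $\lambda=13$.)

The proof in [ORS] writes the spaces as inverse limits, orders their top Čech cohomology, and shows by a degree argument that homeomorphisms respect the order up to sign. Case ii) requires a further passage through the quotient by rotations.

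Later work suggests a second route. Invariant transverse measures of tiling spaces were described homologically in [BBG, BeG] and related to a topological invariant in [ClH]. For translation actions, Julien [Jul] and Julien and Sadun [JuS] showed how to deform a homeomorphism so that it respects transversals. The arithmetic of patch frequencies is discussed in [BFG] and, for the pinwheel, in [Mou]. One could therefore transport the transverse measure, invoke unique ergodicity, and compare frequency modules. Specialists may well know this route, although we have not seen it written out as a proof of Theorem 1.

Our proof is a reduction of that idea to a direct count. We use the homeomorphism to carry the level $n$ tiles of $Y$ into $X$, and count them inside large tiles of $X$. The substitution of $X$ forces the resulting densities into a fixed multiple of $\mathbb Z[\lambda,1/\lambda]$. The substitution of $Y$ forces them to be proportional to $(\lambda')^{-n}$. These two facts give the theorem. No cohomology, inverse limit, measure or ergodic theorem is needed, the homeomorphism is never deformed, and one argument covers both cases.

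The tools themselves are borrowed. Collared tiles come from [AnP], and boxes from [BBG, BeG]. The nesting of boxes in Lemma 3 has a one-dimensional precedent in [BJV], and recursion (5) below is the one satisfied by transverse measures in [BBG, BeG]. The comparison of area with perimeter, and the closing algebra, have counterparts in [ORS]. What we add is the short argument that joins them.

## 2. Tiling spaces and their sections.

Three examples are worth keeping in mind. The chair substitution cuts an L-shaped tile into four, so $\lambda=4$. The Penrose substitution on triangles has $\lambda=\tau^2$, with $\tau$ the golden mean. In both, each tiling shows finitely many orientations of tiles. The pinwheel substitution [Rad] cuts a right triangle into five, and each of its tilings shows infinitely many.

We work in the setting of [ORS]. Let $E$ be the group of orientation-preserving motions of the plane; "congruent" always refers to $E$. Fix a finite alphabet of labelled polygons. A *tile* is a congruent copy of one of them, which is called its *type*, and a *patch* is a subset of a tiling. A *substitution* $\phi$ stretches the plane about the origin by a factor $c>1$ and then cuts each stretched tile into tiles. Its *area stretching factor* is $\lambda=c^2$. The patch $\phi^n t$ grown from a tile $t$ is a *tile of level $n$*. The requirements are:

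(a) $\phi(gt)=(cgc^{-1})\,\phi(t)$ for all $g\in E$ and all tiles $t$.

(b) The tiles of $\phi^n t$ meet full edge to full edge.

(c) Every type occurs in $\phi t$.

(d) No tile has a nontrivial rotational symmetry. Thus $E$ acts freely on tiles.

(A further condition in [ORS], about parallel tiles, will not be needed.)

**Definition 1.** The *all-orientation space* $X_\phi$ consists of the tilings whose finite patches are all congruent to subpatches of the $\phi^n t$. As in [ORS], each such tiling is assumed to break up into tiles of level $n$ in exactly one way, for each $n$. Two tilings are close if, after a small motion, they agree on a large disk about the origin.

The space $X_\phi$ is compact [RaW], and $E$ acts on it continuously. By (c),

$$\text{each finite patch of a tiling in } X_\phi \text{ has a congruent copy in every tile of high enough level.}\tag{1}$$

Such a patch therefore has a congruent copy in every tiling of $X_\phi$. So all $E$-orbits are dense, and the compact invariant set $\phi(X_\phi)$ is all of $X_\phi$. Unique decomposition makes $\phi$ one-to-one. Hence $\phi$ is a homeomorphism of $X_\phi$.

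Write $O(z)$ for the set of translation classes of tiles in a patch or tiling $z$. The *relative orientation group* of $x\in X_\phi$ is generated by the rotations relating tiles of the same type in $x$. When it is finite, so is $O(x)$, and the *fixed-orientation space* is

$$X_x=\{z\in X_\phi: O(z)\subset O(x)\}.$$

In $X_x$, nearby tilings agree on a large disk after a small translation.

To treat both cases at once, we let $(\Omega,G)$ denote either $(X_\phi,E)$ or $(X_x,\mathbb R^2)$, where $\mathbb R^2$ is the translation group. In both cases $G$ is connected.

For a tile $t$, in any position, let $[t]$ be the set of tilings in $X_\phi$ that contain $t$. If $u,u'\in E$ are near the identity, then $ut$ and $u't$ overlap. By (d), they can then belong to the same tiling only if $u=u'$. It follows that $[t]$ is closed, and that closeness within $[t]$ means exact agreement on a large disk. So $[t]$ is compact and totally disconnected.

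**Definition 2.** A *section* is a clopen subset of some $[t]$.

By compactness, membership of a tiling of $[t]$ in a given section is decided by the tiles that meet some fixed disk.

**Lemma 1.** *For each tile $t$, the set $C_t=\Omega\cap[t]$ is a section. There is a rotation $\rho$ about the origin such that $\psi=\rho\phi$ restricts to a homeomorphism of $\Omega$.*

Proof: For $\Omega=X_\phi$ take $\rho=1$. Suppose $\Omega=X_x$, and let $z\in X_\phi$. Each of $x$ and $z$ contains a congruent copy of every finite patch of the other. Since $O(x)$ is finite, $O(z)$ must be a rotated copy of $O(x)$. Thus $X_x=\{z:O(z)=O(x)\}$, and the rotated copies of $X_x$ partition $X_\phi$.

Each $O(z)$ is already displayed by a finite patch of $z$, and all the sets $O(z)$ have the same size. So $O$ is locally constant on $[t]$, and $C_t$ is a section.

Choose $\rho$ with $O(\rho\phi x)=O(x)$. The set $O(\psi z)$ depends only on $O(z)$, and $\psi$ commutes with rotations about the origin. So $\psi$ maps each rotated copy of $X_x$ into itself. Being a bijection of $X_\phi$, it maps each one onto itself. ∎

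Let $C\subset C_t$ be a section and $U$ a small open ball about the identity of $G$. The map $(u,z)\mapsto uz$ from $U\times C$ to $\Omega$ is continuous. It is one-to-one, since $uz=u'z'$ puts $ut$ and $u't$ in the same tiling. It is also open. Indeed, a tiling of $\Omega$ near $uz$ has the form $u'z'$, where $u'\in G$ is near $u$ and $z'$ agrees with $z$ on a large disk, so that $z'\in C$.

Thus $UC$ is an open subset of $\Omega$ homeomorphic to $U\times C$. We call it a *box*, and we call the sets $Uz$, for $z\in C$, its *plaques*. Every point of $\Omega$ lies in arbitrarily small boxes. Since $C$ is totally disconnected, *the plaques of a box are its connected components.*

## 3. The density of a section.

We use the Perron–Frobenius theorem in the following form [Sen; chap. 1]. Suppose a non-negative square matrix $B$ has a strictly positive power, and $lB=\lambda l$ for a positive row vector $l$. Then $\lambda$ is a simple eigenvalue, $Br=\lambda r$ for some positive column vector $r$, and

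$$\lambda^{-k}B^k\longrightarrow \frac{r\,l}{l\,r}\qquad (k\to\infty).\tag{2}$$

If $B$ has integer entries, then $\lambda$ is an algebraic integer. Solving for $r$ over $\mathbb Q(\lambda)$ and clearing denominators, we may then take its entries in $\mathbb Z[\lambda]$.

Fix a tiling $z_0\in X_\phi$ and a tile $t_0\in z_0$. Put $z_k=\phi^k z_0$, and let $R_k=c^kt_0$ be the region covered by $\phi^k t_0$. For $S\subset X_\phi$ define

$$N_k(S)=\#\{g\in E:\ g(0)\in R_k,\ \ g^{-1}z_k\in S\},\qquad \delta(S)=\lim_{k\to\infty}\lambda^{-k}N_k(S).$$

We call $\delta(S)$ the *density* of $S$ when the limit exists and is finite. It is additive over finite disjoint unions. We use all of $E$ here, even when $S$ lies in $X_x$. Since we count motions rather than tilings, symmetric tilings will need no special treatment.

Let $\Lambda=\mathbb Z[\lambda,1/\lambda]$.

**Lemma 2.** *There is a constant $\kappa>0$ with the following property. Let $D$ be a nonempty section, and let $\gamma:D\to E$ be a bounded map such that $z\mapsto\gamma(z)z$ is one-to-one. Then $S=\{\gamma(z)z:z\in D\}$ has a density. This density is a positive element of $\kappa\Lambda$, and it does not depend on $\gamma$. In particular $\delta(S)=\delta(D)$.*

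Proof: Say $D\subset[t]$. Call a tile of a tiling $z$ *marked* if it has the form $gt$ with $g^{-1}z\in D$. Whether a tile is marked depends only on the tiles within a bounded distance of it. Let $n_k$ be the number of marked tiles of $z_k$ contained in $R_k$.

Step 1. We show that $N_k(S)=n_k+o(\lambda^k)$. Given $g$ with $g^{-1}z_k\in S$, write $g^{-1}z_k=\gamma(z)z$ for the unique $z\in D$. Then $g\gamma(z)t$ is a marked tile of $z_k$. This is a bijection from such motions $g$ to the marked tiles of $z_k$: the inverse sends $g't$ to $g'\gamma(g'^{-1}z_k)^{-1}$.

The point $g(0)$ lies within a bounded distance of the corresponding tile. Hence $|N_k(S)-n_k|$ is at most the number of tiles within a bounded distance of $\partial R_k$. That number is $O(c^k)=o(\lambda^k)$.

Step 2. We compute $\lim\lambda^{-k}n_k$. The *collar* of a tile in a tiling is the set of tiles touching it. Put two tiles in the same *class* if some motion carries one, together with its collar, to the other. There are finitely many classes, by compactness of the sets $[s]$.

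The class of a tile $s\in z$ determines the classes of the tiles of $\phi s$ in $\phi z$. Let $B_{ij}$ be the number of tiles of class $i$ in $\phi s$, when $s$ has class $j$. By (1), a power of $B$ is strictly positive. The row vector $l$ of tile areas satisfies $lB=\lambda l$. So (2) applies, and we fix $r$ with entries in $\mathbb Z[\lambda]$.

For some $\eta>0$, every collar covers the $\eta$-neighborhood of its tile $s$. After $m$ substitutions it covers the $c^m\eta$-neighborhood of $c^ms$. So for a fixed large $m$, the number of marked tiles in $\phi^m s$ depends only on the class $i$ of $s$. Call this number $e_i$. The row vector $e$ is nonzero because $D$ is nonempty.

If $t_0$ has class $j$ in $z_0$, then $n_k=(eB^{k-m})_j$ for $k\ge m$. By (2),

$$\lambda^{-k}n_k\longrightarrow \kappa\,\lambda^{-m}\,(e\,r),\qquad\text{where } \kappa=\frac{l_j}{l\,r}.$$

Here $\kappa$ does not depend on $D$, and $e\,r$ is a positive element of $\mathbb Z[\lambda]$. ∎

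## 4. The transport of density.

Let $(\Omega,G)$ belong to the system $X$, as before, and let $(\Omega',G')$ belong to $Y$. The symbols $\delta$, $\kappa$ and $\Lambda$ continue to refer to $X$.

**Lemma 3.** *Let $f:\Omega'\to\Omega$ be a homeomorphism and $C\subset\Omega'$ a nonempty section. Then $\delta(f(C))$ exists and is a positive element of $\kappa\Lambda$. Moreover $\delta(f(gC))=\delta(f(C))$ for all $g\in G'$.*

Proof: Take a box $UC$ and a point $z\in C$. Choose a box $VD$ about $f(z)$, and then a box $U_1C_1$ about $z$ with $C_1$ clopen in $C$, so that

$$f(U_1C_1)\subset VD\subset f(UC).$$

Let $p:VD\to D$ be the projection along plaques. The map $q=p\circ f:U_1C_1\to D$ is continuous and open. It has two further properties.

- It is constant on each plaque of $U_1C_1$, since plaques are connected and $D$ is totally disconnected.
- It is one-to-one on $C_1$. Indeed, if $q(z_1)=q(z_2)=w$, then $z_1$ and $z_2$ lie in the connected set $f^{-1}(Vw)\subset UC$. So they lie in one plaque of $UC$, which meets $C$ only once.

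Now let $C_2$ be a nonempty clopen subset of $C_1$. The set $D_2=q(C_2)=q(U_1C_2)$ is both compact and open in $D$, so it is a section. For each $u\in U_1$, the projection $p$ maps $f(uC_2)$ bijectively onto $D_2$. In other words $f(uC_2)=\{\gamma(w)w:w\in D_2\}$ for some $\gamma:D_2\to V$. By Lemma 2,

$$\delta(f(uC_2))=\delta(D_2)\qquad\text{for all } u\in U_1.$$

By compactness, $C$ is a finite disjoint union of such sets $C_2$. Adding, we find that $\delta(f(uC))$ is a positive element of $\kappa\Lambda$, the same one for all $u$ near the identity.

This conclusion applies equally to each section $gC$. So $g\mapsto\delta(f(gC))$ is locally constant on the connected group $G'$, and hence constant. ∎

**Theorem 2.** *If $\Omega'$ and $\Omega$ are homeomorphic, there is a number $\xi>0$ such that*

$$\xi\,(\lambda')^{-n}\in\mathbb Z[\lambda,1/\lambda]\qquad\text{for all } n\ge0.\tag{3}$$

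Proof: Let $h:\Omega'\to\Omega$ be a homeomorphism. In this proof all tiles belong to $Y$, and $C_t$ and $\psi$ are given by Lemma 1 for $\Omega'$. Put

$$d_n(t)=\delta\big(h\psi^n(C_t)\big).$$

Apply Lemma 3 to $f=h\psi^n$. It shows that $d_n(t)$ lies in $\kappa\Lambda$, is positive unless $C_t$ is empty, and depends only on the $G'$-orbit of $t$.

Each tiling of $\Omega'$ is $\psi z$ for exactly one $z\in\Omega'$, and each of its tiles lies in $\psi t$ for exactly one $t\in z$. So $C_s$ is the disjoint union of the sets $\psi(C_t)$, over the finitely many tiles $t$ with $s\in\psi t$. Therefore

$$d_n(s)=\sum_{t:\ s\in\psi t}d_{n+1}(t).\tag{4}$$

For a type $a$, let $v_n(a)$ be the sum of $d_n(s)$ over one tile $s$ from each $G'$-orbit of tiles of type $a$. When $G'=E$ there is just one such orbit. When $G'=\mathbb R^2$ only finitely many contribute. In either case $v_n(a)$ is a positive element of $\kappa\Lambda$.

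Let $M_{ab}$ be the number of tiles of type $a$ in $\psi t$, for $t$ of type $b$. Sum (4) over the chosen tiles $s$ of type $a$. The right side then runs over the pairs $(s,t)$ with $s\in\psi t$ and $s$ of type $a$, taken up to motions in $G'$. Since $G'$ acts freely on tiles, we may list these pairs by choosing one $t$ from each orbit instead. A tile $t$ of type $b$ occurs in $M_{ab}$ pairs, so

$$v_n=Mv_{n+1}.\tag{5}$$

The matrix $M$ is strictly positive by (c), and the row vector $l$ of tile areas satisfies $lM=\lambda' l$. So (2) applies to $M$ and $\lambda'$.

Put $w_n=(\lambda')^nv_n$. By (5), $w_n=(\lambda')^{-k}M^kw_{n+k}$ for all $k$. In particular $l\,w_n=l\,w_0$, so the positive vectors $w_n$ are bounded. Letting $k\to\infty$ and using (2) gives

$$w_n=\frac{l\,w_0}{l\,r}\;r,$$

which does not depend on $n$. Hence $v_n=(\lambda')^{-n}v_0$, and $\xi=v_0(a)/\kappa$ satisfies (3) for any type $a$. ∎

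## 5. Algebraic consequences.

Proof of Theorem 1: Under either hypothesis, Theorem 2 applies, and it applies again with $X$ and $Y$ interchanged.

By (3), both $\xi$ and $\xi/\lambda'$ lie in the field $\mathbb Q(\lambda)$. So their ratio $\lambda'$ does too. By symmetry $\mathbb Q(\lambda)=\mathbb Q(\lambda')$, and since both numbers are algebraic this says that $\mathbb Q[\lambda]=\mathbb Q[\lambda']$.

Both numbers are algebraic integers, being eigenvalues of integer matrices. So either the common field is $\mathbb Q$ and both are integers, or it is larger and both are irrational. This proves part (2) and the first claim of part (1).

Suppose both are integers, and that a prime $p$ divides $\lambda'$ but not $\lambda$. For large $n$, the reduced denominator of $\xi(\lambda')^{-n}$ is divisible by $p$. This is false for every element of $\mathbb Z[1/\lambda]$, contradicting (3). By symmetry $\lambda$ and $\lambda'$ have the same prime factors, and so $\mathbb Z[1/\lambda]=\mathbb Z[1/\lambda']$. ∎

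The last argument also works in the irrational case, and gives for tiling spaces the conclusion that [BJKR] reach for matrices.

**Corollary 1.** *Under the hypotheses of Theorem 1, $\lambda$ and $\lambda'$ are divisible by the same prime ideals of the ring of integers of $\mathbb Q[\lambda]$.*

Proof: Suppose $\mathfrak p$ divides $\lambda'$ but not $\lambda$. The $\mathfrak p$-adic valuation is non-negative on $\mathbb Z[\lambda,1/\lambda]$, but it tends to $-\infty$ along $\xi(\lambda')^{-n}$. This contradicts (3). The converse follows by symmetry. ∎

For example, the Penrose factor $\tau^2$ is a unit. So no system with $\lambda'=4\tau^2$ has an all-orientation space homeomorphic to that of the Penrose system, although the two fields agree.

## 6. Conclusion.

The proof is short because it asks different things of the two systems. From $X$ it needs one density whose values are known to lie in $\kappa\Lambda$. From $Y$ it needs only that any positive invariant way of weighing tiles of level $n$ must scale like $(\lambda')^{-n}$. We never have to identify the transported density with the natural density of $Y$, and this is why unique ergodicity does not appear.

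The homeomorphism itself enters only through Lemma 3, where all that matters is that it preserves open sets and connected sets. Its effect on orientation, and the dimension of the plaques, play no role. We do not recover the invariance of ordered cohomology, which is a separate result of [ORS]; the argument shows that Theorem 1 does not depend on it.
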